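# Sets with semilow complement are effectively automorphic to low sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Soare's conjecture that every computably enumerable (c.e.) set with semilow complement is effectively automorphic to a low set. The proof works under a strictly weaker hypothesis, and it places the image below any prescribed promptly simple degree. We also show that every nonlow c.e. degree contains a set without semilow complement that is effectively automorphic to a low set, answering a question of Cholak and Epstein. Finally, being effectively automorphic to a low set is $\Sigma^0_5$-complete.

## 1. Introduction

Let $\mathcal E$ be the lattice of c.e. sets, and let $=^*$ denote equality modulo finite sets. C.e. sets $A$ and $B$ are *effectively automorphic* if there are an automorphism $\Phi$ of $\mathcal E$ and computable functions $f,g$ such that
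$$\Phi(A)=B,\qquad \Phi(W_e)=^*W_{f(e)},\qquad \Phi^{-1}(W_e)=^*W_{g(e)}.$$
If $f$ and $g$ are only required to be computable in $\emptyset''$, the automorphism is called $\Delta^0_3$. A set $X$ is *semilow* if $\{e:W_e\cap X\ne\emptyset\}\le_T\emptyset'$. It is *semilow$_{1.5}$* if $\{e:W_e\cap X\text{ is infinite}\}$ is $\Pi^0_2$.

### Previous results

Soare [12] proved that if a coinfinite c.e. set has semilow complement, then its lattice of c.e. supersets is effectively isomorphic to $\mathcal E$ modulo finite sets. Maass [8] extended this to semilow$_{1.5}$ complements. Soare conjectured that every c.e. set with semilow complement is effectively automorphic to a low set (see [3]). The best previous results were the following.

- Maass [7] proved that any two promptly simple sets with semilow complement are effectively automorphic. This gives the conjecture for promptly simple sets.
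- Using $\Delta^0_3$ automorphisms, Wald [14] showed that sets with semilow complement can be moved below any promptly simple set. Miller [9] showed that they can be moved outside any nontrivial c.e. upper cone.
- Cholak and Epstein [4] proved that every c.e. set with semilow complement is $\Delta^0_3$ automorphic to a low set, and left the effective version open.
- They also constructed one set without semilow complement that is effectively automorphic to a low set. In every nonlow c.e. degree they found a set whose complement is semilow$_{1.5}$ but not semilow, and they asked whether such a set can be chosen effectively automorphic to a low set.

On the negative side, Harrington and Soare [6] constructed a set with semilow$_{1.5}$ complement that is not automorphic to any low set.

### New results

**Definition.** A set $X$ is *nearly semilow* if there are uniformly c.e. cofinite sets $E_e$ and a set $H\le_T\emptyset'$ such that, for all $e$,
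$$W_e\cap E_e\cap X\neq\emptyset\ \Longrightarrow\ e\in H\ \Longrightarrow\ W_e\cap X\ne\emptyset .$$

Every semilow set is nearly semilow: take $E_e=\omega$.

**Theorem 1.** *Let $A$ be a c.e. set with nearly semilow complement, and let $D$ be a c.e. set of promptly simple degree. Then $A$ is effectively automorphic to a c.e. set $B\le_{wtt}D$.*

**Corollary 2.**

(a) *Every c.e. set with semilow, or nearly semilow, complement is effectively automorphic to a low set $B$. Given a noncomputable c.e. set $M$, one can take $B$ to be $K$-trivial, hence superlow, with $M\not\le_T B$.*

(b) *A c.e. degree $\mathbf d$ is promptly simple if and only if every c.e. set with semilow complement is effectively automorphic to a set of degree at most $\mathbf d$.*

Part (a) proves Soare's conjecture. Part (b) shows that the hypothesis on $D$ in Theorem 1 is optimal.

**Theorem 3.** *Every nonlow c.e. degree contains a c.e. set whose complement is nearly semilow but not semilow. This set is effectively automorphic to a low set.*

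**Theorem 4.** *The set $\{a: W_a\text{ is effectively automorphic to a low set}\}$ is $\Sigma^0_5$-complete.*

Soare also asked for a characterization of the sets effectively automorphic to low sets (see [4]). We do not give one, and we do not claim that near semilowness is necessary. Theorem 4 shows that no characterization can be arithmetically simpler than the definition.

We use Soare's framework of states and covering, and the usual recursion-theorem method of certification. The idea of emptying a state that is unoccupied on the other side is familiar from [2, 5]. The traps below are related to Maass's outer splitting property [8]. The only automorphism theorem used in the proof of Theorem 1 is Soare's Extension Theorem.

## 2. Tools

### States and the Extension Theorem

We use two disjoint copies of $\omega$, called *side 0* and *side 1*, and write $\bar\varepsilon=1-\varepsilon$. Side 0 carries $A$ and c.e. sets $U_i,\widehat V_i$. Side 1 carries $B$ and c.e. sets $\widehat U_i,V_i$. The *state* $p=(p^0,p^1)$ of an element $z$ at a given time is
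$$(\{i:z\in U_i\},\{i:z\in \widehat V_i\})\ \text{ on side 0},\qquad (\{i:z\in\widehat U_i\},\{i:z\in V_i\})\ \text{ on side 1}.$$
We will have $U_i=^*W_i=^*V_i$. So on side $\varepsilon$ the component $p^\varepsilon$ follows the given sets, while $p^{\bar\varepsilon}$ is ours to choose.

A *$k$-state* $\mu=(\mu^0,\mu^1)$ is a pair of subsets of $[0,k)$, together with its length $|\mu|=k$. Greek letters $\lambda,\mu,\nu$ denote such finite states. We write $p{\restriction}k$ for restriction and $\nu\sqsubseteq\mu$ for $\nu=\mu{\restriction}|\nu|$. An element with state $p$ is *in* $\mu$ if $p{\restriction}|\mu|=\mu$. The result of adding $i$ to $p^\varepsilon$ is written $p+_\varepsilon i$. For states of equal length, define
$$\mu\ge_\varepsilon\nu\iff \mu^\varepsilon\supseteq\nu^\varepsilon\ \text{ and }\ \mu^{\bar\varepsilon}\subseteq\nu^{\bar\varepsilon}.$$
Thus $\ge_1$ is the converse of $\ge_0$.

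Call $\mu$ an *entry state* of side 0 if infinitely many elements are in $\mu$ at the moment they enter $A$. Entry states of side 1 are defined in the same way using $B$.

**Extension Theorem** (Soare [11]; see [13, Chapter XV]). *Suppose that $A,B$ and all the sets $U_i,\widehat V_i,\widehat U_i,V_i$ have a simultaneous computable enumeration such that:*

1. *$A$ and $B$ are infinite;*
2. *no element enters any $\widehat V_i$ after entering $A$, or any $\widehat U_i$ after entering $B$;*
3. *for each $\varepsilon$ and each entry state $\mu$ of side $\varepsilon$, there is an entry state $\mu'\ge_{\bar\varepsilon}\mu$ of side $\bar\varepsilon$.*

*Then there are uniformly c.e. sets $\widehat U_i^+$ and $\widehat V_i^+$, obtained by adding elements of $B$ to $\widehat U_i$ and elements of $A$ to $\widehat V_i$, with the following property. With respect to the enlarged sets, each $k$-state is the final $k$-state of infinitely many elements of $A$ if and only if it is the final $k$-state of infinitely many elements of $B$.*

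### Certificates

**Lemma 5.** *If $\overline A$ is nearly semilow, there are uniformly c.e. sets $C_e,T_e$ such that:*

(a) *$C_e$ is cofinite;*

(b) *$W_e\cap C_e\cap\overline A\subseteq T_e$;*

(c) *$T_e$ is infinite if and only if $W_e\cap\overline A$ is infinite.*

*Proof.* Let $h$ be a computable approximation to $H$. Fix $e$, and compute indices $e_n$ for $W_e\cap[n,\infty)$. Let $n(s)$ be the least $n<s$ with $h(e_n,s)=0$, or $s$ if there is none. Put
$$T_e=\{x:\exists s\ge x\ [\,n(s)>x\text{ or }n(s+1)\ne n(s)\,]\},$$
$$C_e=T_e\cup\{x:\exists s\ge x\ [\,x\in E_{e_{n(s)}}]\}.$$

If $W_e\cap\overline A$ is infinite, then every $e_n$ lies in $H$. Hence $n(s)\to\infty$ and $T_e=C_e=\omega$.

Otherwise $n(s)$ converges to the least $n$ with $e_n\notin H$. Then $T_e$ is finite, and $C_e\supseteq E_{e_n}$ is cofinite. Suppose $x\in (W_e\cap C_e)\setminus T_e$. Then $n(s)=n\le x$ for all $s\ge x$, so $x\in W_{e_n}\cap E_{e_n}$. Since $e_n\notin H$, we get $x\in A$. ∎

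By (c), nearly semilow implies semilow$_{1.5}$. By Theorem 3, Corollary 2 and [6], the new notion lies strictly between semilow and semilow$_{1.5}$.

### Prompt permitting

Let $D$ have promptly simple degree. By the Promptly Simple Degree Theorem ([1]; [13, Chapter XIII]) there is a computable function $\gamma$ with $\gamma(t)\ge t$ and the following property. Every infinite $W_e$ has an element $y$, entering it at some stage $t$, such that $D_t{\restriction}y\ne D_{\gamma(t)}{\restriction}y$.

Our construction has one *permission test* for each $\mu$, and submits each number to a given test at most once. By the Slowdown Lemma [13, Chapter XIII] and the recursion theorem, we may assume that the numbers submitted to a test form a c.e. set with known index, and that a number $y$ submitted at stage $s$ enters that set at a stage $t>s$. On submitting $y$ we compute $t$, and call $y$ *permitted* if $D_t{\restriction}y\ne D_{\gamma(t)}{\restriction}y$. Thus:

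- **(P1)** If $y$ is permitted at stage $s$, then $D_s{\restriction}y\ne D{\restriction}y$.
- **(P2)** A test that receives infinitely many numbers permits one of them.

## 3. The construction

If $A$ is finite or cofinite, take $B=A$. So assume that $A$ is infinite and coinfinite.

The main task is to match the final states of $\overline A$ and $\overline B$. Suppose that no element stays in $\nu$ on one side. There we *trap* elements in $\nu$ and observe which given sets they enter in order to leave it. On the other side we *push* elements out of $\nu$ by imitating these exits. We must imitate them on longer and longer initial segments of the state, which the counters $b_k$ below will ensure. Enumeration into $B$ is then handled by requirements that act at most once each.

### Turns and covering

Computably assign to each stage $s$ one element $z\le s$ of one side, so that every element is assigned infinitely many stages. These stages are its *turns*. Every element starts *alive*, with state $(\emptyset,\emptyset)$. It *dies* when the construction puts it into $A$ or $B$. A *survivor* is an element that never dies. While an element is alive, its state changes only at its own turns.

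Suppose $z$, on side $\varepsilon$, is alive with state $p$ at the beginning of one of its turns. We then say that $z$ *covers* every $\mu$ with $p{\restriction}|\mu|\ge_\varepsilon\mu$.

### Counters

Every push will have a *precision* $m\ge1$. We use the following computable counters.

- $a^\varepsilon_\nu(s)$ is the maximum over $t\le s$ of
$$\min\big(\{t\}\cup\{z>|\nu|: z\text{ is on side }\varepsilon\text{, alive, and in }\nu\text{ at the beginning of stage }t\}\big).$$
- $r_\nu(s)$ is the maximum of $|\nu|$ and all $a^\varepsilon_\lambda(s)$, where $\varepsilon\in\{0,1\}$ and $\lambda$ is a proper initial segment of $\nu$.
- $b_k(s)$ is $k$ plus the number of pushes of precision less than $k$ made before stage $s$.

All are nondecreasing in $s$, and $b_k(s)$ is increasing in $k$. We write $r_\nu(\infty)$ and $b_k(\infty)$ for the possibly infinite limits.

### Auxiliary sets and ranks

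On side 0 we enumerate auxiliary sets $X_\lambda,Y_\lambda$ for each $\lambda$, and $Z_Q$ for each trap $Q$ of side 0 (defined below). By the recursion theorem we know their indices. For an auxiliary set $X$, write $C[X]$ and $T[X]$ for the corresponding sets from Lemma 5.

The *rank* $\rho_s(z)$ of an element of side 1 is $z$. On side 0, it is the largest $r\le z$ such that $z$ has appeared by stage $s$ in $C[X_\lambda]\cap C[Y_\lambda]$ for every $\lambda$ with $0<|\lambda|\le r$. Ranks are nondecreasing in $s$. By Lemma 5(a), the final rank $\rho(z)$ tends to infinity with $z$.

### Requirements

There are two kinds of requirements.

- A *trap* is a tuple $Q=(\varepsilon,\nu,\mu,n)$ with $\nu\sqsubseteq\mu$ and $|\mu|\le n$. It belongs to side $\varepsilon$ and has *bound* $n$.
- For each $\mu$ there is a requirement $P_\mu$. It belongs to side 1 and has bound $|\mu|$.

Only finitely many requirements have any given bound. Fix a computable priority ordering of type $\omega$.

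Requirements *claim* elements. The *owner* of an element is the requirement that claimed it most recently. A requirement is *eligible* for $z$ if it belongs to the side of $z$, its bound is less than $z$, and it has strictly higher priority than every requirement that has already claimed $z$.

For a trap $Q=(\varepsilon,\nu,\mu,n)$ we use the following terms at stage $s$.

- $Q$ is *open* if $r_\nu(s)\le n\le\min\{b_{|\mu|}(s),a^\varepsilon_\nu(s)\}$ and some element greater than $n$ on side $\bar\varepsilon$ has covered $\mu$.
- An element $z$ *satisfies* $Q$ if it is alive, is owned by $Q$, has $\rho_s(z)\ge|\nu|$, and, when $\varepsilon=0$, has appeared in $T[Z_Q]$ by stage $s$.
- $Q$ *holds* $z$ if $z$ is alive and owned by $Q$, $r_\nu(s)\le n$, and the state $p$ of $z$ has $p^\varepsilon\cap[0,|\nu|)=\nu^\varepsilon$.

### Stage $s$

Let this be a turn of $z$, on side $\varepsilon$. If $z$ is dead, do nothing. Otherwise let $p$ be its state, and perform the first step that applies.

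**Step 1 (death).** If $\varepsilon=0$ and $z\in A_s$, then $z$ dies.

**Step 2 (claim).** Go through the requirements eligible for $z$ in order of priority, stopping if one accepts $z$.

- A trap $(\varepsilon,\nu,\mu,n)$ accepts $z$ if it is open, no element satisfies it, and $p{\restriction}|\mu|\ge_\varepsilon\mu$.
- $P_\mu$ submits $z$ to its permission test if all of the following hold: it has never claimed an element; it has not submitted $z$ before; some element greater than $|\mu|$ on side 0 has died in $\mu$; and $p{\restriction}|\mu|\ge_1\mu$. It accepts $z$ if $z$ is then permitted.

This step applies if some requirement accepts $z$, and that requirement claims $z$. If it is a trap $Q$ of side 0, enumerate $z$ into $Z_Q$. If it is $P_\mu$, then $z$ enters $B$ and dies.

**Step 3 (trap move).** Suppose a trap $(\varepsilon,\nu,\mu,n)$ holds $z$, and some $i<\rho_s(z)$ lies in $\nu^{\bar\varepsilon}\setminus p^{\bar\varepsilon}$. For the least such $i$, change the state to $p+_{\bar\varepsilon}i$.

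**Step 4 (given move).** Suppose $z\in W_{i,s}$ for some $i<\rho_s(z)$ with $i\notin p^\varepsilon$. Take the least such $i$ and put $q=p+_\varepsilon i$. If $\varepsilon=1$, change the state to $q$.

If $\varepsilon=0$, first enumerate $z$ into
$$X_{q\restriction k}\quad(0<k\le\rho_s(z))\qquad\text{and}\qquad Y_{q\restriction\rho_s(z)}.$$
Then search until $z$ appears in $A$, or appears in $T[X]$ for every one of these sets $X$. The search ends, by Lemma 5(b) and the definition of rank. In the first case $z$ dies in state $p$. In the second case change its state to $q$.

**Step 5 (push).** Suppose no trap holds $z$. An *option* is a tuple $(\nu,i,m,w)$ such that:

- $z$ is in $\nu$, $|\nu|\le\rho_s(z)$, and $a^{\bar\varepsilon}_\nu(s)>z$;
- $i<|\nu|$ and $i\notin p^{\bar\varepsilon}$;
- $r_\nu(s)\le m\le z$;
- $w>b_{m-1}(s)$ is an element of side $\bar\varepsilon$ that has covered $(p+_{\bar\varepsilon}i){\restriction}m$.

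Note that $m\ge|\nu|\ge1$, and that there are finitely many options. If there is one, choose an option with $m$ as large as possible and, subject to that, $w$ as large as possible. Change the state to $p+_{\bar\varepsilon}i$. This is a push *for* $\nu$, with *precision* $m$ and *witness* $w$.

This completes stage $s$. In addition, a dead element of side 0 is enumerated into $U_i$ once it has appeared in $W_i$. A dead element of side 1 is likewise enumerated into $V_i$.

## 4. Verification

We begin with four observations.

**(F1)** The state of a live element $z$ only grows, and contains only indices below $\rho_s(z)\le z$. Also, $z$ is claimed finitely often. So each element is acted on finitely often, and at all sufficiently late turns of a survivor no step applies. We say that a survivor *ends in* $\nu$ if it is eventually always in $\nu$.

**(F2)** If $Q=(\varepsilon,\nu,\mu,n)$ holds $z$, then it has held $z$ ever since claiming it, and the state $p$ of $z$ satisfies $p{\restriction}|\mu|\ge_\varepsilon\mu$.

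Indeed, lost ownership is never regained, $r_\nu$ is nondecreasing, and $p^\varepsilon$ contains $\nu^\varepsilon$ at the claim and only grows. This gives the first assertion. Hence $z$ has not been pushed since the claim. The inequality is true at the claim, and is preserved by given moves and by the trap moves of $Q$.

**(F3)** Call $\nu$ *occupied* on side $\varepsilon$ if some survivor $z>|\nu|$ of that side ends in $\nu$. By (F1), this happens exactly when $a^\varepsilon_\nu$ is bounded.

**(F4)** Let $S_\varepsilon$ be the set of finite states covered by infinitely many elements of side $\varepsilon$. There are finitely many $k$-states. So we may fix $N_k$ such that, for both $\varepsilon$, every $k$-state covered by an element greater than $N_k$ of side $\varepsilon$ belongs to $S_\varepsilon$.

**Lemma 6.** *If $\mu\in S_0$, then infinitely many survivors of side 0 cover $\mu$.*

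*Proof.* The survivors of side 0 are the elements of $\overline A$. If $\mu^0=\emptyset$, each of them covers $\mu$ at its first turn.

Otherwise let $k=|\mu|$. The initial $k$-state is not $\ge_0\mu$, and Steps 3 and 5 move downward in $\ge_0$. So every element that covers $\mu$ has completed a given move to a state $q$ with $q{\restriction}k\ge_0\mu$. Select one such move for each of these infinitely many elements.

Suppose infinitely many selected moves occur at rank at least $k$. Then infinitely many of these have the same $\lambda=q{\restriction}k$. Thus $T[X_\lambda]$ is infinite, and so is $X_\lambda\cap\overline A$ by Lemma 5(c). A survivor that is put into $X_\lambda$ completes its move into $\lambda$, and therefore covers $\mu$ at its next turn.

In the remaining case, infinitely many selected moves have the same rank $r<k$ and the same $\lambda=q{\restriction}r$. As before, $Y_\lambda\cap\overline A$ is infinite. An element that is put into $Y_\lambda$ has rank exactly $r$ at that time, so its state contains no index $\ge r$. Hence every survivor in $Y_\lambda$ moves to the same full state $q$ as in those selected moves, and then covers $\mu$. ∎

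**Lemma 7.** *Every requirement claims finitely many elements. If a trap $Q=(\varepsilon,\nu,\mu,n)$ is open at almost all stages and $\mu\in S_\varepsilon$, then some single element satisfies $Q$ at almost all stages.*

*Proof.* We use induction on priority. Each $P_\mu$ claims at most one element. Consider a trap $Q$, and let $F$ be the finite set of elements claimed by requirements of higher priority.

The truth value of "$Q$ is open" is eventually constant. So is that of "$z$ satisfies $Q$", for each $z$. If $Q$ is eventually not open, or some element satisfies it permanently, both assertions follow. So suppose that $Q$ is eventually open and no element satisfies it permanently. We show that $\mu\notin S_\varepsilon$. This suffices, because every element claimed by $Q$ covers $\mu$.

If $\varepsilon=1$, an element outside $F$ claimed by $Q$ would satisfy $Q$ permanently. So $Q$ claims only elements of $F$.

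If $\varepsilon=0$, a survivor $z\in (Z_Q\cap C[Z_Q])\setminus F$ with $\rho(z)\ge|\nu|$ would satisfy $Q$ permanently, by Lemma 5(b). So $Z_Q\cap\overline A$ is finite, and hence $T[Z_Q]$ is finite.

In both cases only finitely many elements ever satisfy $Q$. Thus, after some stage $s_0$, the trap is always open and no element satisfies it. Let $z>\max\{s_0,n\}$ be an element of side $\varepsilon$, outside $F$, that covers $\mu$. All its turns come after $s_0$. At the first turn at which it covers $\mu$, it either dies by Step 1 or is claimed by $Q$.

For $\varepsilon=1$ it follows that only finitely many elements cover $\mu$. For $\varepsilon=0$ only finitely many survivors cover $\mu$, and Lemma 6 gives $\mu\notin S_0$. ∎

**Lemma 8 (exits).** *Suppose that $\nu$ is not occupied on side $\varepsilon$, that $\nu\sqsubseteq\mu\in S_0\cap S_1$, and that $n\in\omega$ satisfies*
$$\max\{|\mu|,r_\nu(\infty)\}\le n\le b_{|\mu|}(\infty).$$
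*Then some element $w>n$ of side $\varepsilon$ covers $\mu+_\varepsilon i$ for some $i<|\nu|$ with $i\notin\nu^\varepsilon$.*

*Proof.* The trap $Q=(\varepsilon,\nu,\mu,n)$ is open at almost all stages, by (F3) and because $\mu\in S_{\bar\varepsilon}$. By Lemma 7, some $w>n$ satisfies it permanently. Thus $w$ is a survivor, $\rho(w)\ge|\nu|$, and $Q$ owns $w$ from the time it claims it.

At the claim, the state $p$ of $w$ satisfies $p{\restriction}|\mu|\ge_\varepsilon\mu$. If $p^\varepsilon$ already contains some $i<|\nu|$ outside $\nu^\varepsilon$, we are done. Otherwise $Q$ holds $w$ until a given move adds such an $i$. If that happens, then by (F2) $w$ covers $\mu+_\varepsilon i$ at its next turn.

If it never happens, $Q$ holds $w$ forever. Step 3 then eventually adds all of $\nu^{\bar\varepsilon}$, so by (F2) $w$ ends in $\nu$. Since $w>n\ge|\nu|$, this makes $\nu$ occupied on side $\varepsilon$, a contradiction. ∎

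The next lemma is the central point. Infinitely many pushes of precision less than $k$ would open enough traps to make such pushes unnecessary.

**Lemma 9.** *For every $k$:*

(a) *$b_k$ is bounded;*

(b) *for each $\varepsilon$, all but finitely many elements of side $\varepsilon$ have their $k$-state in $S_{\bar\varepsilon}$ throughout their lives.*

*Proof.* Both assertions are trivial for $k=0$, so let $k\ge1$. Call a move on side $\varepsilon$ *$k$-unsafe* if it takes the element's $k$-state from inside $S_{\bar\varepsilon}$ to outside it. The initial $k$-state lies in $S_0\cap S_1$. Hence (b) holds for $k$ if there are only finitely many $k$-unsafe moves. We have three facts about such moves.

(i) *No given move is $k$-unsafe.* It moves downward in $\ge_{\bar\varepsilon}$, and $S_{\bar\varepsilon}$ is closed downward in that order.

(ii) *No push with precision at least $k$ and witness greater than $N_k$ is $k$-unsafe.* Its witness covers the new $k$-state.

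(iii) *If $b_{k-1}$ is bounded, only finitely many trap moves are $k$-unsafe.* Under this assumption, only finitely many traps $(\varepsilon,\nu,\mu,n)$ with $|\mu|<k$ are ever open. Only finitely many traps have $n<N_k$. By Lemma 7 and (F1), these two groups of traps make finitely many moves. Consider a move by any other trap, with resulting state $p$. Since the trap has been open, some $w>n\ge N_k$ on side $\bar\varepsilon$ has covered $\mu$. By (F2), $\mu\ge_{\bar\varepsilon}p{\restriction}|\mu|$. So $w$ has covered $p{\restriction}k$, and $p{\restriction}k\in S_{\bar\varepsilon}$.

We prove (a) by induction. Suppose that $b_{k-1}$ is bounded and $b_k$ is unbounded.

**Claim.** *Let $\mu\in S_{\bar\varepsilon}$ be a $k$-state. All but finitely many pushes on side $\varepsilon$ that start in $\mu$ have precision at least $k$ and witness greater than $N_k$.*

A push of precision $m>k$ at stage $s$ has witness greater than $b_{m-1}(s)\ge b_k(s)$, and this tends to infinity. A push starting in $\mu$ with precision at most $k$ is for one of the finitely many $\nu\sqsubseteq\mu$. It suffices to consider a $\nu$ for which there are infinitely many pushes of this kind.

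These pushes involve infinitely many elements, by (F1). Hence $\mu\in S_\varepsilon$ and $a^{\bar\varepsilon}_\nu$ is unbounded. Also $r_\nu(\infty)\le k$. Apply Lemma 8 on side $\bar\varepsilon$ with
$$n=\max\{k,N_k,b_{k-1}(\infty)\},$$
which is allowed because $b_k$ is unbounded. We obtain $i<|\nu|$ outside $\nu^{\bar\varepsilon}$, and an element $w>n$ covering $\mu+_{\bar\varepsilon}i$. So $(\nu,i,k,w)$ is an option at all but finitely many of the pushes under consideration. By the maximal choice in Step 5, these pushes have precision exactly $k$ and witness at least $w$. This proves the Claim.

By the Claim and (i)–(iii), there are finitely many $k$-unsafe moves, so (b) holds for this $k$. By (F1), all but finitely many pushes on side $\varepsilon$ therefore start in a $k$-state belonging to $S_{\bar\varepsilon}$. By the Claim again, all but finitely many pushes have precision at least $k$. Thus $b_k$ is bounded, a contradiction. This proves (a) for all $k$.

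Now fix $k$. By (a), all but finitely many pushes have precision $m\ge\max\{k,N_k+1\}$. Their witnesses exceed $b_{m-1}(s)\ge m-1\ge N_k$. So (b) follows from (i)–(iii). ∎

**Lemma 10.** *If $\nu$ is unoccupied on at least one side, then on each side only finitely many survivors end in $\nu$.*

*Proof.* Replacing $\nu$ by an initial segment, we may assume that all proper initial segments of $\nu$ are occupied on both sides. Then $r=r_\nu(\infty)$ is finite.

Suppose that infinitely many survivors of side $\varepsilon$ end in $\nu$. Then $\nu$ is occupied on side $\varepsilon$, so it is unoccupied on side $\bar\varepsilon$. Choose an $r$-state $\mu\sqsupseteq\nu$ in which infinitely many survivors of side $\varepsilon$ end. Then $\mu\in S_\varepsilon$, and $\mu\in S_{\bar\varepsilon}$ by Lemma 9(b). Lemma 8 with $n=b_r(\infty)$ gives $i<|\nu|$ outside $\nu^{\bar\varepsilon}$, and an element $w>b_r(\infty)$ of side $\bar\varepsilon$ covering $\mu+_{\bar\varepsilon}i$.

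For each $\lambda\sqsubseteq\nu$ the counter $a^\varepsilon_\lambda$ is bounded. So only finitely many traps $(\varepsilon,\lambda,\mu',n')$ with $\lambda\sqsubseteq\nu$ are ever open. By Lemma 7 we can choose a survivor $z$ of side $\varepsilon$ that ends in $\mu$, has $\rho(z)\ge r$, and is never claimed by one of these traps.

We show that $z$ is eventually never held. Otherwise, by (F1) and (F2), a single trap $(\varepsilon,\lambda,\mu',n')$ holds it at almost all stages. By (F2) and Step 3, the final state of $z$ agrees with $\lambda$ below $\min\{|\lambda|,\rho(z)\}$. Since $\rho(z)\ge|\nu|$, one of $\lambda,\nu$ is an initial segment of the other. By the choice of $z$, the state $\lambda$ properly extends $\nu$. But then $r_\lambda(s)\ge a^{\bar\varepsilon}_\nu(s)\to\infty$, whereas holding requires $r_\lambda(s)\le n'$.

Thus, at every sufficiently late turn, $z$ is not held and $(\nu,i,r,w)$ is an option. This contradicts (F1). ∎

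**Lemma 11.** *For every $\nu$, infinitely many elements of $\overline A$ end in $\nu$ if and only if infinitely many elements of $\overline B$ do.*

*Proof.* Suppose that infinitely many survivors of side $\varepsilon$ end in $\nu$. For each $m\ge|\nu|$, infinitely many of them end in a common $m$-state $\mu\sqsupseteq\nu$. By Lemma 10, $\mu$ is occupied on side $\bar\varepsilon$. So some survivor greater than $m$ on that side ends in $\nu$. Since $m$ is arbitrary, infinitely many do. ∎

**Lemma 12.** *The hypotheses of the Extension Theorem hold.*

*Proof.* Hypothesis 2 is immediate from the construction.

Let $\mu$ be an entry state of side 0, of length $k$. For each $m\ge k$, choose an entry state $\lambda\sqsupseteq\mu$ of side 0 of length $m$. By Lemma 9(b), $\lambda\in S_1$. Suppose $P_\lambda$ never claims an element. Then, by Lemma 7, it submits all but finitely many of the elements of side 1 that cover $\lambda$. By (P2) one of them is permitted and hence claimed, a contradiction.

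So each such $P_\lambda$ puts into $B$ an element whose $k$-state is $\ge_1\mu$. Distinct requirements put in distinct elements. By the pigeonhole principle, side 1 has an entry state $\mu'\ge_1\mu$. Taking $k=0$ shows that $B$ is infinite, since $A$ is.

Conversely, let $\mu$ be an entry state of side 1, of length $k$. Infinitely many requirements $P_\lambda$ with $|\lambda|\ge k$ claim an element that is in $\mu$. For each of them $\lambda{\restriction}k\ge_0\mu$, and some element greater than $|\lambda|$ on side 0 has died in $\lambda$. The lengths $|\lambda|$ are unbounded, so infinitely many elements enter $A$ with $k$-state $\ge_0\mu$. Hence side 0 has an entry state $\mu'\ge_0\mu$. ∎

**Proof of Theorem 1.** To decide whether $y\in B$, use $D{\restriction}y$ to find $s$ with $D_s{\restriction}y=D{\restriction}y$. By (P1), $y\in B$ if and only if $y$ entered $B$ before stage $s$. Thus $B\le_{wtt}D$.

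We have $U_i,V_i\subseteq W_i$. By (F1) and Step 4, they omit only survivors of final rank at most $i$. So $U_i=^*W_i=^*V_i$.

Apply the Extension Theorem, and compute final states using $\widehat U_i^+$ and $\widehat V_i^+$. The same finite states occur infinitely often in $A$ as in $B$. The states of survivors are unchanged, so by Lemma 11 the same holds for $\overline A$ and $\overline B$.

Build bijections $A\to B$ and $\overline A\to\overline B$ by back and forth, as follows. Given the least unmatched element $z$ of one set, take the largest $k\le z$ such that its $k$-state occurs infinitely often in that set. Match $z$ with an unmatched element of the other set that has the same $k$-state. For each fixed $k$, all but finitely many matched pairs then have equal $k$-states.

The union $\pi$ of the two bijections is a permutation of $\omega$ with
$$\pi(A)=B,\qquad \pi(W_i)=^*\widehat U_i^+,\qquad \pi^{-1}(W_i)=^*\widehat V_i^+.$$
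The sets $\widehat U_i^+$ and $\widehat V_i^+$ are uniformly c.e., so $\pi$ induces an effective automorphism of $\mathcal E$. ∎

**Proof of Corollary 2.** For the first assertion of (a), apply Theorem 1 with a low promptly simple set $D$.

For the second, take a promptly simple $K$-trivial set [10, Chapter 5]. By the Sacks Splitting Theorem it is a disjoint union of two c.e. sets, neither of which computes $M$. The c.e. degrees that are not promptly simple form an ideal [1], so one of the two sets has promptly simple degree. Use it as $D$. The $K$-trivial sets are superlow and closed downward under $\le_T$ [10, Chapter 5], so $B$ is as required.

One direction of (b) is Theorem 1. For the other, let $A$ be a c.e. generic set in the sense of Maass. It is low [7], and every set in its orbit has promptly simple degree [1]. The promptly simple degrees are closed upward among the c.e. degrees [1]. ∎

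## 5. Proofs of Theorems 3 and 4

*Column $c$* is the set $\{\langle c,u\rangle:u\in\omega\}$.

**Lemma 13.** *Let $(G_c)$ be uniformly c.e., and put $G=\{\langle c,u\rangle:u\in G_c\}$. One can uniformly find c.e. sets $A$ and $F$ such that:*

(a) *$A=G\setminus F$ and $A\le_T G$;*

(b) *$F$ has at most $c$ elements in column $c$;*

(c) *if every $\overline{G_c}$ is semilow and all but finitely many $G_c$ are cofinite, then $\overline A$ is nearly semilow.*

*Proof.* At stage $s$, consider each $e<s$ that has not yet acted. If $W_{e,s}$ has an element in a column $c>e$ that is not yet in $A$, then $e$ *acts* by putting the least such element into $F$. Afterwards, enumerate into $A$ all elements of $G_s$ that are not in $F$.

Clearly $A=G\setminus F$, and (b) holds. Whether an element of $G$ belongs to $A$ is settled when it appears in $G$, so $A\le_T G$.

For (c), choose $c_0$ such that $G_c$ is cofinite for all $c\ge c_0$. Let $L$ be the part of $\overline A$ in the columns below $c_0$. It is a finite union of semilow sets and a finite set, so it is semilow. Put
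$$E_e=A\cup\{\langle c,u\rangle:c<c_0\text{ or }c>e\},\qquad H=\{e:e\text{ acts, or }W_e\cap L\ne\emptyset\}.$$
The sets $E_e$ are uniformly c.e. and cofinite, and $H\le_T\emptyset'$. An element of $W_e\cap E_e\cap\overline A$ lies either in $L$ or in a column above $e$, and in the latter case $e$ acts. Conversely, if $e\in H$ then $W_e$ meets $F$ or $L$, and so meets $\overline A$. ∎

**Proof of Theorem 3.** Let $D$ be a nonlow c.e. set. Define
$$G_{2i+1}=\begin{cases}\omega&\text{if }i\in D,\\ \{u:u>2i+1\}&\text{otherwise.}\end{cases}$$
If $i\notin D'$, let $G_{2i}=\omega$. If $i\in D'$, let $G_{2i}$ omit just the first stage at which $\Phi_i^D(i)$ converges by a $D$-correct computation.

Thus $s\in G_{2i}$ exactly when there is no convergent computation at stage $s$, or the same computation was present at stage $s-1$, or $D$ later changes below its use. So the sets $G_c$ are uniformly c.e., uniformly $D$-computable, and cofinite.

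Take $A$ and $F$ from Lemma 13. Then $\overline A$ is nearly semilow and $A\le_T D$. By Lemma 13(b), $i\in D$ if and only if $A$ contains $\langle 2i+1,u\rangle$ for some $u\le 2i+1$. Hence $A\equiv_T D$.

Suppose that $\overline A$ were semilow. Given $i$, the oracle $\emptyset'$ can list the finitely many elements of $F$ in column $2i$, and decide whether one of them lies outside $G$. By semilowness it can also decide whether the rest of that column meets $\overline A$. On the rest of the column, $A$ agrees with $G$. Thus $\emptyset'$ decides whether $G_{2i}\ne\omega$, that is, whether $i\in D'$. This contradicts the choice of $D$.

The last assertion of the theorem follows from Corollary 2. ∎

**Lemma 14.** *From an index of a $\Pi^0_3$ set $I$ one can find uniformly c.e. sets $G_c$, each with semilow complement, such that $G_c$ is coinfinite exactly when $c\in I$.*

*Proof.* Take a computable $g$ such that $c\notin I$ if and only if some $W_{g(c,n)}$ is infinite. Fix $c$. Each $e$ may have a *guard* and a *witness*, both currently outside $G_c$.

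At stage $s$, give a fresh large guard to every $e<s$ that lacks one. If $e<s$ lacks a witness and $W_{e,s}$ has an element outside $G_c$, appoint one such element as its witness. Then, if some $W_{g(c,n)}$ with $n\le s$ grows at stage $s$, take the least such $n$. Cancel the guards and witnesses of all $e\ge n$. Enumerate into $G_c$ all numbers $\le s$ except the guards and witnesses of the $e<n$.

Suppose $n$ is least with $W_{g(c,n)}$ infinite. Then the guards and witnesses of the $e<n$ stabilize, so $\overline{G_c}$ is finite and hence semilow.

If there is no such $n$, each $e$ suffers finitely many cancellations. The final guards show that $G_c$ is coinfinite. Whether $e$ has a witness is eventually constant, and it has one in the limit exactly when $W_e$ meets $\overline{G_c}$. So $\overline{G_c}$ is semilow. ∎

**Proof of Theorem 4.** Every automorphism of $\mathcal E$ modulo finite sets is induced by a permutation of $\omega$ [13, Chapter XV]. Hence $W_a$ is effectively automorphic to a low set if and only if there are total computable $f,g$ such that $W_{f(a)}$ is low and
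$$\forall i,j\ \big[W_i\subseteq^*W_j\leftrightarrow W_{f(i)}\subseteq^*W_{f(j)}\big],\qquad \forall i\ \big[W_{f(g(i))}=^*W_i\big].$$
Lowness is $\Sigma^0_4$ and the displayed conditions are $\Pi^0_4$. So the index set is $\Sigma^0_5$.

For hardness, let $S$ be $\Sigma^0_5$. Write $a\notin S\iff\forall m\,R(a,m)$, where $R$ is $\Sigma^0_4$ and $R(a,m+1)$ implies $R(a,m)$.

We can write $R(a,m)\iff\exists v\,\theta(a,m,v)$, where $\theta$ is $\Pi^0_3$ and has at most one solution $v$. Indeed, start from a form $\exists k\,\theta_0(k)$ with $\theta_0\in\Pi^0_3$. Write "no $k'<k$ satisfies $\theta_0$" as $\exists t\,\psi(k,t)$ with $\psi\in\Pi^0_2$. Let $\theta(\langle k,t\rangle)$ say that $\theta_0(k)$ holds and $t$ is least with $\psi(k,t)$.

The $\Pi^0_3$ set $J_a=\{\langle m,v\rangle:\theta(a,m,v)\}$ is then finite exactly when $a\in S$. Let $(O_m)$ be the standard list of $\Pi^0_2$ sets, and put
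$$I_a=\{\langle j,m\rangle: j\in J_a,\ m\le j,\ \langle j,m\rangle\notin O_m\}.$$
This set is $\Pi^0_3$ uniformly in $a$. It is finite if $a\in S$. If $a\notin S$, it differs from every $O_m$, so it is not $\Pi^0_2$.

Apply Lemma 14 to $I_a$, and then apply Lemma 13. We obtain, uniformly in $a$, a c.e. set $A$ such that
$$c\in I_a\iff \text{column }c\text{ contains infinitely many elements of }\overline A .$$
If $a\in S$, then $\overline A$ is nearly semilow, so $A$ is effectively automorphic to a low set.

Conversely, suppose an effective automorphism, with index function $f$, takes $A$ to a low set $B$. Then $W_e\cap\overline A$ is infinite if and only if $W_{f(e)}\cap\overline B$ is infinite. This condition is $\Pi^0_2$ because $B$ is low. Hence $I_a$ is $\Pi^0_2$, and so $a\in S$. ∎

## References

1. K. Ambos-Spies, C. G. Jockusch, Jr., R. A. Shore and R. I. Soare, *An algebraic decomposition of the recursively enumerable degrees and the coincidence of several degree classes with the promptly simple degrees*, Trans. Amer. Math. Soc. 281 (1984), 109–128.
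2. P. Cholak, *Automorphisms of the lattice of recursively enumerable sets*, Mem. Amer. Math. Soc. 113 (1995), no. 541.
3. P. Cholak, *Some recent research directions in the computably enumerable sets*, arXiv:1312.5979.
4. P. Cholak and R. Epstein, *Computably enumerable sets that are automorphic to low sets*, Computability 6 (2017), 23–45; arXiv:1510.04199.
5. L. Harrington and R. I. Soare, *The $\Delta^0_3$-automorphism method and noninvariant classes of degrees*, J. Amer. Math. Soc. 9 (1996), 617–666.
6. L. Harrington and R. I. Soare, *Definable properties of the computably enumerable sets*, Ann. Pure Appl. Logic 94 (1998), 97–125.
7. W. Maass, *Recursively enumerable generic sets*, J. Symbolic Logic 47 (1982), 809–823.
8. W. Maass, *Characterization of recursively enumerable sets with supersets effectively isomorphic to all recursively enumerable sets*, Trans. Amer. Math. Soc. 279 (1983), 311–336.
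9. R. Miller, *Orbits of computably enumerable sets: low sets can avoid an upper cone*, Ann. Pure Appl. Logic 118 (2002), 61–85.
10. A. Nies, *Computability and Randomness*, Oxford University Press, 2009.
11. R. I. Soare, *Automorphisms of the lattice of recursively enumerable sets I: maximal sets*, Ann. of Math. 100 (1974), 80–120.
12. R. I. Soare, *Automorphisms of the lattice of recursively enumerable sets II: low sets*, Ann. Math. Logic 22 (1982), 69–107.
13. R. I. Soare, *Recursively Enumerable Sets and Degrees*, Springer, 1987.
14. K. Wald, *On orbits of prompt and low computably enumerable sets*, J. Symbolic Logic 67 (2002), 649–678.
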